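\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4-1}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An Optimal Seeding Bound for the Reduction of Parametric Integrals\\ with Irregular Integration Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The reduction of $n$-fold parametric integrals over regions with polynomial boundaries is turned into a linear problem whose size is known in advance. We prove that every integration-by-parts relation among given integrals follows from seeds whose poles are at most $n-1$ orders higher, however singular the polynomials are, and that $n-1$ cannot be lowered. The boundaries are treated with a single regulator, which is removed algebraically, and no integration variable is added. For rational integrands, the result proves a conjectured bound on the pole order of primitives. We apply it to the phase-space integrals of projected energy correlators.
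\end{abstract}

\maketitle

\section{Introduction}

Most multiloop calculations rely on integration-by-parts (IBP) identities~\cite{Tkachov,Chetyrkin}. There are infinitely many of them, so one generates those belonging to a finite set of seeds and solves them by Gaussian elimination~\cite{Laporta}. The same can be done in the parametric representation~\cite{LeeLiteRed,Bitoun,ChenI}. The number of master integrals is finite~\cite{SmirnovPetukhov} and can often be counted~\cite{LeePomeransky,Bitoun}, but this does not tell how many seeds are needed. Efficient seedings and symbolic rules are under active development~\cite{Berman,Feng}. As far as we know, none of them comes with a bound that is valid for all integrals.

Event shapes and jet observables lead to integrals whose regions are cut out by polynomial inequalities. Chen~\cite{ChenIV} converted such integrals to standard parametric integrals, at the cost of one new integration variable per inequality. IBP identities can also be written directly in the presence of step functions~\cite{Baranowski}, boundaries~\cite{Ma} and nonlinear delta functions~\cite{Zhou}, and boundaries can be described by relative cohomology~\cite{CaronHuot}. The seeding question is left open in these works. Oaku's algorithm~\cite{Oaku} gives differential equations for arbitrary polynomial inequalities, but it rests on Gr\"obner bases computed case by case.

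More is known for rational integrands $P/f^q$ in $n$ variables. Griffiths~\cite{Griffiths} solved the problem when the hypersurface $f=0$ is smooth. For singular $f$, poles of order $n$ suffice to represent all master integrals~\cite{DeligneDimca}, and differential equations can be obtained at a bounded cost by deforming $f$~\cite{BLS}. The relations are harder to control. Dimca~\cite{Dimca} showed that an exact integrand has a primitive whose pole order exceeds $q$ by at most a constant depending on $f$. It has been conjectured that $n-1$ always suffices. In Lairez's formulation~\cite{Lairez}, the conjecture says that his reduction of order $n+1$ is complete. Pole reduction has also been adapted to dimensionally regularized integrals~\cite{delaCruz}, whose polynomials are usually singular.

Here we prove the bound $n-1$ for products of arbitrary polynomials, with integer, complex or symbolic exponents. We show that it is optimal for every $n\geq2$, and we use it to reduce integrals over arbitrary regions with polynomial boundaries. This strengthens the result of ref.~\cite{ChenIV} in three ways. The reduction follows from an explicit finite system, which misses no IBP relation of the regulated integrals. The number of integration variables does not grow with the number of inequalities. Finally, the method is valid for singular boundaries, where unregulated identities can give wrong results.

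Sec.~\ref{sec:Red} contains the reduction and the proofs. Energy correlators are treated in sec.~\ref{sec:Appl}.

\section{Reduction of integrals with irregular integration regions}\label{sec:Red}

\subsection{Regulated boundaries}

The integrals to be reduced are
\begin{equation}\label{eq:J}
J=\int_{\mathcal C}\mathrm dx_1\cdots\mathrm dx_n~P(x)\prod_j|\mathcal F_j(x)|^{\lambda_j}~,\qquad n\geq2~.
\end{equation}
Here $P$ and $\mathcal F_j$ are polynomials whose coefficients are rational functions over $\mathbb Q$ of real kinematic variables $z$. The exponents are $\lambda_j=b_j+c_j\epsilon$ with rational $b_j$ and $c_j$. The boundary polynomials are included among the $\mathcal F_j$, with exponent zero. The region $\mathcal C$ is any union of connected components of the set where no $\mathcal F_j$ vanishes. Up to a set of measure zero, this covers all finite unions and intersections of sets given by polynomial inequalities. Each component may carry its own constant weight, which accounts for signs and for the phases due to $i0^+$ prescriptions.

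We first explain why a regulator is needed. Take $\mathcal F=1+x_1^2+x_2^2$, $\mathcal B=x_1x_2$ and $\lambda<0$. Integrating over the two quadrants gives
\begin{equation}\label{eq:Counter}
\int\mathrm dx_1\mathrm dx_2~\theta(\mathcal B)\,\partial_1\partial_2\mathcal F^\lambda
=4\lambda(\lambda-1)\int\mathrm dx_1\mathrm dx_2~\theta(\mathcal B)\,x_1x_2\mathcal F^{\lambda-2}=2~.
\end{equation}
However, the chain rule formally gives $\partial_1\partial_2\theta(\mathcal B)=\delta(\mathcal B)+\mathcal B\delta'(\mathcal B)=0$, which would make the integral vanish. The conversion of ref.~\cite{ChenIV} trades $\theta(\mathcal B)\mathcal F^{\lambda-2}$ for the integral of $\mathcal G^{\lambda-2}/x_0$ over a new variable $x_0$, with $\mathcal G=\mathcal F-x_0\mathcal B$. The converted integrand is a total derivative,
\begin{equation}
4(\lambda-1)\frac{x_1x_2}{x_0}\mathcal G^{\lambda-2}
=\partial_1\Big(\frac{2x_2}{x_0}\mathcal G^{\lambda-1}\Big)+\partial_2\big(x_2\mathcal G^{\lambda-1}\big)-\partial_0\big(x_0\mathcal G^{\lambda-1}\big)~,
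\end{equation}
so dropping surface terms again gives zero. The cause is the node of $\mathcal B=0$, where the integral of $\delta(\mathcal B)$ has a divergence that $\lambda$ does not regulate. With a factor $\mathcal B^\rho$ inserted, we have instead $\partial_1\partial_2\mathcal B^\rho=\rho^2\mathcal B^{\rho-1}$, and the factor $\rho^2$ is compensated by a double pole of the integral.

Raising boundary polynomials to a complex power is a standard device~\cite{Oaku,Frellesvig}. We use it as follows. We homogenize eq.~(\ref{eq:J}) with a coordinate $x_{n+1}$ and regard $\mathcal C$ as a subset of the unit sphere $S^n$, with the surface measure $\mathrm d\Pi$. The integrand is then homogeneous of degree $-n-1$. We call its factors $f_0,f_1,\ldots,f_r$ and their exponents again $\lambda_j$. If the original region is bounded, we take $f_0=x_{n+1}$. Otherwise $x_{n+1}$ is listed among $f_1,\ldots,f_r$, and we add $f_0=\sum_ix_i^2$ with $\lambda_0=0$. All that matters below is that $f_0>0$ on the closure of $\mathcal C$, and that $f_1\cdots f_r$ vanishes on the boundary of $\mathcal C$ and nowhere inside. By moving integer powers of the $f_j$ into the numerator, we arrange that all $b_j\leq0$. We write
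\begin{equation}
d_j=\deg f_j\geq1~,\qquad f=f_0f_1\cdots f_r~,\qquad D=\deg f~.
\end{equation}
The function $\xi=|f_1\cdots f_r|/f_0^{(D-d_0)/d_0}$ has degree zero and is bounded on $\mathcal C$. After multiplication by $\xi^\rho$, the integrand is a polynomial times
\begin{equation}\label{eq:Phi}
\Phi=\prod_{j=0}^r|f_j|^{s_j}~,\qquad s_0=\lambda_0-\frac{D-d_0}{d_0}\rho~,\qquad s_j=\lambda_j+\rho\quad(j\geq1)~.
\end{equation}
The degree of this polynomial is the integer
\begin{equation}\label{eq:t}
t=-n-1-\sum_jd_js_j~.
\end{equation}

Let $R_k$ be the space of homogeneous polynomials of degree $k$ in $x_1,\ldots,x_{n+1}$, with coefficients rational in $\epsilon$, $z$ and $\rho$. For $m\geq0$ we define
\begin{equation}\label{eq:VW}
V_m=R_{t+mD}\,\frac{\Phi}{f^m}~,\qquad
W_m=\sum_{i=1}^{n+1}\partial_i\Big(R_{t+1+mD}\,\frac{\Phi}{f^m}\Big)~.
\end{equation}
Thus $V_m$ consists of the integrands of level $m$, and $W_m\subset V_{m+1}$ consists of the IBP identities with seeds of level $m$. Both sequences increase with $m$, and we denote their unions by $V$ and $W$. Since these are spaces of functions, all algebraic relations among integrands are built in. A set of master integrals is a basis of $V/W$.

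For $G\in V$, the integral $J[G]=\int_{\mathcal C}\mathrm d\Pi\,G$ converges when $\operatorname{Re}\rho$ is large. For sufficiently large $\operatorname{Re}\rho$ we also have
\begin{equation}\label{eq:IBP}
J[G]=0\qquad\text{for}\quad G\in W~.
\end{equation}
Indeed, a seed $H\in R_{t+1+mD}\Phi/f^m$, extended by zero outside the cone over $\mathcal C$, is then continuously differentiable away from the origin. Since $H$ has degree $-n$, the surface terms in the integral of $\partial_iH$ over the shell $1\leq|x|\leq2$ cancel. This integral equals $J[\partial_iH]\log2$, which proves eq.~(\ref{eq:IBP}). No smoothness of the boundary has been used.

\subsection{The seeding bound}

The main result is algebraic. It concerns any nonconstant homogeneous polynomials $f_j$, and any complex or symbolic exponents $s_j$ for which $t$ in eq.~(\ref{eq:t}) is an integer. The function $\Phi$ enters only through $\partial_i\Phi=\Phi\sum_js_j\partial_if_j/f_j$. We assume that
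\begin{equation}\label{eq:Cond}
\sum_j\nu_js_j\notin\{1,2,3,\ldots\}\qquad\text{for all integers }\nu_j\geq0~.
\end{equation}
This only fixes the starting level. It holds for numerical exponents with $\operatorname{Re}s_j\leq0$. It also holds for eq.~(\ref{eq:Phi}) with symbolic $\epsilon$ and $\rho$, because the sum is then either nonconstant or equal to $\sum_j\nu_jb_j\leq0$.

\begin{theorem}\label{thm:Bound}
Under the condition~(\ref{eq:Cond}), we have
\begin{align}
V_m\cap W&\subset W_{m+n-1}\qquad\text{for all }m\geq0~,\label{eq:Rel}\\
V&=V_n+W~.\label{eq:Span}
\end{align}
In particular, $V/W\simeq V_n/(V_n\cap W_{2n-1})$.
\end{theorem}

For a single polynomial with a negative integer exponent, eq.~(\ref{eq:Rel}) is the conjectured bound mentioned in the introduction. Eq.~(\ref{eq:Span}) is the counterpart for general exponents of a theorem of Deligne and Dimca~\cite{DeligneDimca}, and it comes out of the same argument. The idea is to find primitives with logarithmic poles locally, on a resolution of singularities. The obstructions to gluing them need not vanish, but each one is removed by a single extra power of $f$ in the denominator.

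\emph{Differential forms.} The solvability of a linear system is not affected by extending the field. We may therefore replace the symbols by algebraically independent numbers and work over $\mathbb C$. Let $Z\subset\mathbb P^n$ be the reduced hypersurface $f=0$, let $U=\mathbb P^n\setminus Z$, and put $\kappa=t+n+1$. Taking $\nu_j=d_j$ in eq.~(\ref{eq:Cond}) shows that $\kappa\geq0$. The operator
\begin{equation}
\nabla=\mathrm d+\sum_js_j\frac{\mathrm df_j}{f_j}\wedge
\end{equation}
is a flat connection on the line bundle $\mathcal O(\kappa)$ over $U$.

Let $\iota$ be the contraction with $\sum_ix_i\partial_i$, and let $\omega=\iota(\mathrm dx_1\wedge\cdots\wedge\mathrm dx_{n+1})$. The global sections of $\Omega^p_{\mathbb P^n}(k)$ are the polynomial $p$-forms of degree $k$ that are annihilated by $\iota$, where $\mathrm dx_i$ has degree one. Define
\begin{equation}
\Gamma^p_m=f^{-m}H^0\big(\mathbb P^n,\Omega^p_{\mathbb P^n}(\kappa+mD)\big)~.
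\end{equation}
The map $G\mapsto(G/\Phi)\,\omega$ identifies $V_m$ with $\Gamma^n_m$. By the exactness of the Koszul complex of $\iota$, the elements of $\Gamma^{n-1}_m$ are the forms $\iota\eta$ with
\begin{equation*}
\eta=\sum_i(-1)^{i-1}g_i\,\mathrm dx_1\wedge\cdots\widehat{\mathrm dx_i}\cdots\wedge\mathrm dx_{n+1}~,\qquad g_i\in f^{-m}R_{t+1+mD}~.
\end{equation*}
Since $\Phi\eta$ has degree zero, Cartan's formula gives $\nabla\iota\eta=-\iota\nabla\eta=-\Phi^{-1}\sum_i\partial_i(g_i\Phi)\,\omega$. Hence $W_m$ is identified with $\nabla\Gamma^{n-1}_m$. As $U$ is affine, $V/W$ is the $n$th algebraic de Rham cohomology group of $\nabla$ on $U$.

\emph{Resolution.} By Hironaka's theorem~\cite{Hironaka}, there is a smooth projective variety $X$ and a morphism $\pi:X\to\mathbb P^n$, which is an isomorphism over $U$, such that the reduced preimage $E$ of $Z$ has simple normal crossings. Consider the sheaves
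\begin{equation}
\mathcal A^p_m=\Omega^p_X(\log E)\otimes\pi^*\mathcal O(\kappa+mD)~.
\end{equation}
Dividing by $f^m$, we regard their sections as $\mathcal O(\kappa)$-valued forms with poles along $E$. The inclusion $\mathcal A^p_m\subset\mathcal A^p_{m+1}$ is then the multiplication by $f$. We have
\begin{equation}\label{eq:Sections}
\Gamma^p_m\subset H^0(X,\mathcal A^p_m)\subset\Gamma^p_{m+1}~.
\end{equation}
The first inclusion is the pullback. For the second, note that $f$ vanishes on $E$, so $f$ times a logarithmic form is regular on $X$. A regular form on $X$ descends to $\mathbb P^n$, because $\pi^{-1}$ is defined outside a set of codimension two.

We need two known results.
\begin{itemize}
\item[(A)] Let $\mathcal L$ be a line bundle on $X$ with a flat connection that has logarithmic poles along $E$, and suppose that no residue is a positive integer. Then restriction to $U$ maps the hypercohomology of $\Omega_X^\bullet(\log E)\otimes\mathcal L$ isomorphically onto the algebraic de Rham cohomology of the connection on $U$. The latter equals the cohomology of $U$ with coefficients in the local system of flat sections. See chap.~II of ref.~\cite{Deligne} and sec.~2 of ref.~\cite{EVbook}.
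\item[(B)] For every $p$ there is an exact triangle in the derived category of $\mathcal O_{\mathbb P^n}$-modules,
\begin{equation}\label{eq:Triangle}
\mathbf R\pi_*\big(\Omega^p_X(\log E)(-E)\big)\longrightarrow\Omega^p_{\mathbb P^n}\longrightarrow\underline\Omega^p_Z\stackrel{+1}{\longrightarrow}~,
\end{equation}
where $\underline\Omega^p_Z$, the $p$th Du Bois complex~\cite{DuBois}, is a complex of $\mathcal O_Z$-modules. This is Proposition~3.3 of ref.~\cite{Steenbrink}. See also sec.~2.2 of ref.~\cite{MOPW}.
\end{itemize}

Over the chart $x_l\neq0$, the sheaf $\mathcal A^0_m$ has the generator $g=x_l^{\kappa+mD}/f^m$, and
\begin{equation*}
\nabla g=g\sum_j(s_j-m)\,\mathrm d\log\big(f_j/x_l^{d_j}\big)~.
\end{equation*}
So $\nabla$ has logarithmic poles on $\mathcal A^0_m$. Its residue along a component of $E$ is $\sum_j\nu_j(s_j-m)$, where $\nu_j\geq0$ is the order of vanishing of $f_j$ on that component. By eq.~(\ref{eq:Cond}), this is not a positive integer. Thus (A) gives isomorphisms
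\begin{equation}\label{eq:Hyper}
\mathbb H^n(X,\mathcal A^\bullet_m)\simeq V/W\qquad(m\geq0)~,
\end{equation}
which are compatible with the inclusions $\mathcal A^\bullet_m\subset\mathcal A^\bullet_{m+1}$.

The bound is independent of the singularities because of the following lemma.

\begin{lemma}\label{lem:Kill}
Let $m\geq0$ and $q\geq1$. Then $H^q(X,\mathcal A^0_m)=0$, and for every $p$ the map $H^q(X,\mathcal A^p_m)\to H^q(X,\mathcal A^p_{m+1})$ is zero.
\end{lemma}

\begin{proof}
Put $k=\kappa+mD\geq0$. Since $\mathbb P^n$ is smooth, $\mathbf R\pi_*\mathcal O_X=\mathcal O_{\mathbb P^n}$. Hence $H^q(X,\mathcal A^0_m)=H^q(\mathbb P^n,\mathcal O(k))=0$.

For the second statement, let $\mathcal K(l)=\Omega_X^{n-p}(\log E)(-E)\otimes\pi^*\mathcal O(l)$. The wedge product is a perfect pairing of $\Omega^p_X(\log E)$ and $\mathcal K(0)$ with values in $\Omega^n_X$. By Serre duality, the map in question is the transpose of
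\begin{equation}\label{eq:Dual}
f:\ H^{n-q}\big(X,\mathcal K(-k-D)\big)\longrightarrow H^{n-q}\big(X,\mathcal K(-k)\big)~.
\end{equation}
Twisting eq.~(\ref{eq:Triangle}) gives, for each $l$, an exact sequence
\begin{equation*}
\mathbb H^{n-q-1}\big(Z,\underline\Omega_Z^{n-p}(-l)\big)\stackrel{\partial}{\longrightarrow}H^{n-q}\big(X,\mathcal K(-l)\big)\longrightarrow H^{n-q}\big(\mathbb P^n,\Omega_{\mathbb P^n}^{n-p}(-l)\big)~.
\end{equation*}
Multiplication by $f$ maps the sequence for $l=k+D$ to the one for $l=k$. For $l=k+D$ the last group vanishes by Bott's formula~\cite{Bott}, because $l>0$ and $n-q<n$. Every element of the source of eq.~(\ref{eq:Dual}) therefore has the form $\partial\gamma$. Now $f\,\partial\gamma=\partial(f\gamma)=0$, since $f$ acts as zero on a complex of $\mathcal O_Z$-modules.
\end{proof}

We compute the hypercohomology with a finite affine cover of $X$. Let $C_m^{p,q}$ be the space of \v Cech $q$-cochains of $\mathcal A^p_m$, let $\delta$ be the \v Cech differential, and let $\mathsf D=\delta+(-1)^q\nabla$. A cochain of degree $N$ and level $m$ is a sum $c=\sum_{q=0}^Nc^q$ with $c^q\in C_m^{N-q,q}$.

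\begin{lemma}\label{lem:Glue}
Let $c$ have degree $N\geq1$ and level $m$, and suppose that $\mathsf Dc$ has no component of positive \v Cech degree. Then $c=\sigma+\mathsf Db$, where $b$ has level $m+N-1$ and $\sigma\in H^0(X,\mathcal A^N_{m+N-1})$.
\end{lemma}

\begin{proof}
We remove the components $c^N,c^{N-1},\ldots,c^1$ in turn. Suppose that those above $c^q$ vanish. The component of $\mathsf Dc$ of \v Cech degree $q+1$ is then $\delta c^q$, so $\delta c^q=0$. By Lemma~\ref{lem:Kill}, we have $c^q=\delta b'$ with $b'$ of the current level if $q=N$, and of the next level if $1\leq q<N$. The cochain $c-\mathsf Db'$ has the same differential as $c$ and no component of \v Cech degree $q$ or higher. After the step $q=1$, the level has been raised $N-1$ times. What remains is a cochain $c^0$ with $\delta c^0=0$, which is a global section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bound}]
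Let $\alpha\in\Gamma^n_m$ correspond to an element of $V_m\cap W$. By eq.~(\ref{eq:Sections}), $\alpha$ is a global section of $\mathcal A^n_m$. By eq.~(\ref{eq:Hyper}), its class in $\mathbb H^n(X,\mathcal A_m^\bullet)$ is zero. Hence $\alpha=\mathsf Dc$ with $c$ of degree $n-1$ and level $m$. Lemma~\ref{lem:Glue} gives $\alpha=\nabla\sigma$ with
\begin{equation*}
\sigma\in H^0(X,\mathcal A^{n-1}_{m+n-2})\subset\Gamma^{n-1}_{m+n-1}~.
\end{equation*}
This proves eq.~(\ref{eq:Rel}). By eq.~(\ref{eq:Hyper}) again, every class in $V/W$ is represented by a cocycle of degree $n$ and level zero. Lemma~\ref{lem:Glue} replaces it by an element of $H^0(X,\mathcal A^n_{n-1})\subset\Gamma^n_n$. This proves eq.~(\ref{eq:Span}).
\end{proof}

The resolution is used only in the proof and never has to be computed. To find all the IBP relations among integrands of level $m$, one takes the monomials of degree $t+1+(m+n-1)D$ as the numerators of the seeds. This gives
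\begin{equation}\label{eq:Size}
(n+1)\binom{t+1+(m+n-1)D+n}{n}\ \text{equations in}\ \binom{t+(m+n)D+n}{n}\ \text{unknowns}~.
\end{equation}
An additional inequality only adds its degree to $D$. At fixed $n$, the size is thus polynomial in the number of inequalities of bounded degree. With the choice $-1<b_j\leq0$ we have $t+n<D$, and the system $W_{2n-1}$ that determines a full set of master integrals has at most $\binom{(2n+1)D}{n}\leq(7D)^n$ unknowns.

The number of master integrals is bounded by known topology. By Theorem~1 of ref.~\cite{DimcaPapadima}, $U$ is obtained, up to homotopy, from a generic hyperplane section by attaching as many $n$-cells as the degree of the gradient map of $f$. This degree is at most $(D-1)^n$ by B\'ezout's theorem. The section is affine of dimension $n-1$, so it has no cohomology in degree $n$. By (A), it follows that
\begin{equation}\label{eq:Count}
\dim V/W\leq(D-1)^n~.
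\end{equation}

\subsection{Removal of the regulator}

We call $G\in V$ a \emph{target} if $J[G]$ continues meromorphically to $\operatorname{Re}\rho>0$ and has a finite limit as $\rho\to0^+$. If the integral~(\ref{eq:J}) converges absolutely, its regulated integrand is a target and the limit is $J$. This follows from dominated convergence, since $\xi$ is bounded. A constraint $\delta(\mathcal B)$ is represented by $\rho\,\theta(\mathcal B)\mathcal B^{\rho-1}$, and it is included whenever the limit exists. The other integrals that occur in the linear system may have poles at $\rho=0$.

\begin{theorem}\label{thm:Red}
Let $G_1,\ldots,G_N\in V_m$, and let $h\leq(D-1)^n$ be the dimension of their span in $V/W$. Gaussian elimination on the system~(\ref{eq:Size}) yields a set $S$ of $h$ indices and rational functions $c_{ab}(\epsilon,z)$ with the following property. For $(\epsilon,z)$ outside a proper algebraic subset, and for every region $\mathcal C$ on which the $G_a$ are targets, the limits $J_a=\lim_{\rho\to0^+}J[G_a]$ satisfy
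\begin{equation}\label{eq:Red}
J_a=\sum_{b\in S}c_{ab}(\epsilon,z)\,J_b~,\qquad a=1,\ldots,N~.
\end{equation}
\end{theorem}

\begin{proof}
By eq.~(\ref{eq:Rel}), a linear combination of the $G_a$ lies in $W$ if and only if it lies in $W_{m+n-1}$. Elimination therefore gives an $h\times N$ matrix of rank $h$, whose columns are the coordinates of the classes of the $G_a$ in a basis of their span.

We process its rows one by one. In the current row, we choose an entry of lowest order at $\rho=0$, divide the row by it, and clear the rest of its column. The current row is then regular at $\rho=0$. The earlier rows stay regular, because only regular multiples of a regular row are subtracted from them. Let $S$ be the set of chosen columns. Row operations preserve the linear relations among the columns, so we obtain
\begin{equation*}
G_a-\sum_{b\in S}c_{ab}(\epsilon,z,\rho)\,G_b\in W_{m+n-1}
\end{equation*}
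with all $c_{ab}$ regular at $\rho=0$.

These identities involve finitely many rational coefficients. Outside a proper algebraic subset of values of $(\epsilon,z)$, no denominator vanishes identically in $\rho$ and the $c_{ab}$ stay regular at $\rho=0$. Eq.~(\ref{eq:IBP}) then gives $J[G_a]=\sum_bc_{ab}J[G_b]$ for large $\operatorname{Re}\rho$. This equation continues to $\operatorname{Re}\rho>0$, and the limit $\rho\to0^+$ is eq.~(\ref{eq:Red}).
\end{proof}

The master integrals in eq.~(\ref{eq:Red}) are chosen among the targets, so no expansion of an integral in $\rho$ is needed. The coefficients do not depend on the region, so one reduction serves all sign patterns of the boundary polynomials. If the integrals converge for an open range of $\epsilon$, eq.~(\ref{eq:Red}) extends to their analytic continuations in $\epsilon$.

\subsection{Optimality}

For $n=2$ and a rational integrand, an example in ref.~\cite{Lairez} shows that one extra level can be necessary. We now show that $n-1$ extra levels can be necessary for every $n$, even when the exponent is symbolic. We use a polynomial that Malgrange introduced in the study of monodromy~\cite{Malgrange}:
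\begin{equation}
\mathcal F=\sum_{j=0}^nu_j~,\qquad u_0=(x_1\cdots x_n)^2~,\qquad u_i=x_i^a\quad(1\leq i\leq n)~,\qquad a=2n+2~.
\end{equation}

\begin{theorem}\label{thm:Sharp}
Let $f_0=x_{n+1}$, and let $f_1$ be the homogenization of $\mathcal F$. Take $s_1=s$ symbolic and $s_0=-as-t-n-1$. Then $V_0\cap W\not\subset W_{n-2}$ for some $t\geq0$.
\end{theorem}

\begin{proof}
By Bernstein's theorem~\cite{Bernstein}, there is a polynomial $b(s)\neq0$ and a differential operator $\mathcal P$, with coefficients polynomial in $s$ and $x$, such that $b(s)\mathcal F^s=\mathcal P\mathcal F^{s+1}$. Moving the derivatives to the left, write $\mathcal P=g+\sum_i\partial_i\mathcal P_i$ with $g$ a polynomial. Then $P=b(s)-g\mathcal F$ satisfies
\begin{equation*}
P\mathcal F^s=\sum_{i=1}^n\partial_i\big(\mathcal P_i\mathcal F^{s+1}\big)~,\qquad P(0)=b(s)\neq0~.
\end{equation*}
With $t=\deg P$, the homogenization of $P\mathcal F^s$ lies in $V_0\cap W$.

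Suppose that it lies in $W_{n-2}$, and set $x_{n+1}=1$. For a seed $H$, Euler's relation gives $\partial_{n+1}H=-\sum_{i\leq n}\partial_i(x_iH)$ there. Hence $P\mathcal F^s=\sum_{i\leq n}\partial_i(Q_i\mathcal F^{s-n+2})$ with polynomials $Q_i$. Equivalently,
\begin{equation}\label{eq:Assume}
P\mathcal F^{n-1}=\sum_{i=1}^nT_i(Q_i)~,\qquad T_i(Q)\equiv\mathcal F\,\partial_iQ+(s-n+2)\,Q\,\partial_i\mathcal F~.
\end{equation}
We construct a linear functional $L$ that vanishes on the right-hand side and not on the left-hand side.

For nonnegative integers $p=(p_0,\ldots,p_n)$, write $|p|=\sum_jp_j$ and $u^p=\prod_ju_j^{p_j}=\prod_{i=1}^nx_i^{2p_0+ap_i}$. The monomials with $|p|=n-1$ have two properties.

(i) If $u^p$ divides $u^{p'}$, then $p=p'$. Indeed, $e=p'-p$ satisfies $\sum_je_j=0$, $|e_0|\leq n-1$ and $2e_0+ae_i\geq0$. Since $2e_0<a$, we have $e_i\geq0$ for $i\geq1$. If $e_0$ were negative, all these $e_i$ would be positive, and $\sum_je_j\geq n+e_0>0$. Thus $e_0\geq0$, and $e=0$.

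(ii) If every $x_i$ has exponent at least $-1$ in $u^p/u_j$, then $p_j\geq1$. Indeed, if $p_j=0$ with $j\geq1$, the exponent of $x_j$ is $2p_0-a\leq-4$. If $j=0$ and $p_0=0$, some $p_i$ with $i\geq1$ vanishes because $|p|<n$, and the exponent of $x_i$ is $-2$.

With an auxiliary variable $y$, put
\begin{equation*}
\theta_0=\tfrac12-(n+1)y~,\qquad\theta_1=\cdots=\theta_n=y~,\qquad\Theta=\sum_j\theta_j=\tfrac12-y~,
\end{equation*}
so that $2\theta_0+a\theta_i=1$. The product of Pochhammer symbols $A_p=\prod_j(\theta_j)_{p_j}$ is a polynomial of degree $|p|$ in $y$. Define
\begin{equation}
L(u^p)=[y^{n-1}]\,\frac{A_p}{s+\Theta}\qquad\text{for }|p|=n-1~,
\end{equation}
and $L=0$ on all other monomials. Here $[y^{n-1}]$ denotes the Taylor coefficient at $y=0$. By (i), $L$ is well defined.

Write a monomial as $Q=x_ix^k$, with $k_i\geq-1$ and all other exponents nonnegative. Then
\begin{equation*}
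T_i(Q)=x^k\Big[(k_i+1)\sum_ju_j+(s-n+2)(2u_0+au_i)\Big]~.
\end{equation*}
By (ii), $L(T_i(Q))=0$ unless $x^k=u^p$ with $|p|=n-2$. In that case $k_i=2p_0+ap_i$, and multiplying $u^p$ by $u_j$ multiplies $A_p$ by $\theta_j+p_j$. Since $2(\theta_0+p_0)+a(\theta_i+p_i)=k_i+1$, we get
\begin{equation*}
L(T_i(Q))=(k_i+1)\,[y^{n-1}]\,\frac{A_p\,\big[(\Theta+n-2)+(s-n+2)\big]}{s+\Theta}=(k_i+1)\,[y^{n-1}]A_p=0~.
\end{equation*}
So $L$ annihilates the right-hand side of eq.~(\ref{eq:Assume}).

On the left-hand side, only the constant term of $P$ contributes, by (i). The multinomial Chu--Vandermonde identity gives
\begin{equation*}
L(P\mathcal F^{n-1})=b(s)\,[y^{n-1}]\,\frac{(\Theta)_{n-1}}{s+\Theta}=b(s)\,\frac{(-s)_{n-1}}{(s+\frac12)^n}\neq0~.
\end{equation*}
In the second step we used that $[(\Theta)_{n-1}-(-s)_{n-1}]/(s+\Theta)$ is a polynomial of degree $n-2$ in $y$. This contradicts eq.~(\ref{eq:Assume}).
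\end{proof}

\section{An application}\label{sec:Appl}

We apply these results to the real-emission integrals of projected energy correlators~\cite{ChenE3C,LeeENC}. For $M\geq3$ massless particles, the invariants $x_{ij}=2k_i\cdot k_j$ with $i<j$ are homogeneous coordinates, so $n=M(M-1)/2-1$. In $d=4-2\epsilon$ dimensions, the phase-space density is proportional to $|\det(x_{ij})|^{(d-M-1)/2}$~\cite{Baikov}. We take $f_0=\sum_{i<j}x_{ij}$, which is positive on the closure of the phase space. In the center-of-mass frame, the energy of particle $i$ is proportional to $e_i=\sum_jx_{ij}$, and the condition $\cos\theta_{ij}>z$ reads
\begin{equation}
\mathcal B_{ij}=(1-z)\,e_ie_j-2f_0\,x_{ij}>0~.
\end{equation}
The cumulative distribution of a projected correlator is a sum of integrals with polynomial energy weights, in which some of these conditions are imposed. The tree-level propagators are linear in the $x_{ij}$, and on the closed phase space they vanish only where the determinant does. The integrals therefore converge for sufficiently negative $\operatorname{Re}\epsilon$.

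A family with $\ell$ propagators has
\begin{equation}
D=1+M+\ell+M(M-1)=M^2+\ell+1~.
\end{equation}
By Theorem~\ref{thm:Red}, any finite set of its integrals over a given region is reduced to at most $(M^2+\ell)^n$ master integrals by the system~(\ref{eq:Size}). This holds for every multiplicity and every polynomial energy weight, and the coefficients are the same for all choices of the conditions. It is not necessary to know how the surfaces $\mathcal B_{ij}=0$ intersect.

For $M=3$ we can be explicit. Put $(y_1,y_2,y_3)=(x_{23},x_{13},x_{12})$. The determinant is $2y_1y_2y_3$, and its factors are also the propagators. The boundary polynomials are
\begin{equation}
\mathcal B_{12}=(1-z)\,y_1y_2-(1+z)\,y_3f_0
\end{equation}
and its permutations. Up to normalization, the integral calculated in ref.~\cite{ChenIV} is
\begin{equation}\label{eq:E3C}
J(z)=\int_{y_i>0,\ \mathcal B_{ij}>0}\mathrm d\Pi~\frac{e_1e_2e_3}{y_1y_2}\,(y_1y_2y_3)^{-\epsilon}f_0^{3\epsilon-4}~.
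\end{equation}
It was treated there as a fivefold integral. Here $n=2$, $D=10$ and $t=3$. By eq.~(\ref{eq:Size}) with $m=0$, all the IBP relations among the regulated integrals with these denominators follow from $360$ equations in $300$ unknowns. The master integrals can be chosen in $V_2$, and their derivatives with respect to $z$ lie in $V_3$. Hence the system with $m=3$, which has $3105$ equations in $1485$ unknowns, is guaranteed to give a basis, the reduction of eq.~(\ref{eq:E3C}), and the differential equations of the regulated family.

The size of the basis can be found without solving this system. For generic $z$, the curve $f=0$ consists of four lines in general position and three smooth conics. The complement of the lines has Euler characteristic $1$. Each conic meets the lines only at four of their six crossing points, so its remaining part has Euler characteristic $-2$. The conics $\mathcal B_{12}=0$ and $\mathcal B_{13}=0$ cross at $y_2=y_3=0$ and are simply tangent at $y_1=f_0=0$. Their last common point lies off the lines, at $y_2=y_3$ and $(1-z)y_1=(1+z)f_0$. The other two pairs behave in the same way. Therefore
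\begin{equation}
\chi(U)=1-\big[3\cdot(-2)-3\big]=10~.
\end{equation}

If no residue of $\nabla$ on $X$ is an integer, the cohomology of the affine variety $U$ is concentrated in degree $n$~\cite{EVpaper}. This is the case here. For a component of $E$ whose image is not contained in the line $f_0=0$, the coefficient of $\rho$ in the residue is positive. Up to integers, the residue along that line is $3\epsilon-9\rho$. The two blowups needed at each point of tangency give $2\epsilon-6\rho$ and $2\epsilon-4\rho$. Thus the regulated family has exactly $\dim V/W=10$ master integrals.

This is consistent with ref.~\cite{ChenIV}, which lists four master integrals after using the permutation symmetry. One of them has two delta functions, two have one, and one has none. Without the symmetry they correspond to $3\cdot1+3\cdot2+1=10$ integrals. In this example the regulator does not increase the number of master integrals.

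\section{Summary and discussion}

We have shown that $n$-fold parametric integrals over regions with arbitrary polynomial boundaries are reduced by one linear system, whose size is given by eq.~(\ref{eq:Size}). Seeds $n-1$ levels above the targets produce all the IBP relations of the regulated integrals, and $n-2$ levels are not enough in general. The regulator is removed by a choice of pivots.

Theorem~\ref{thm:Bound} does not refer to a region of integration. It therefore also bounds the seeds for the converted integrands of ref.~\cite{ChenIV}, and for ordinary loop integrands in the Baikov representation, without the regulator $\rho$. The identities in eq.~(\ref{eq:VW}) include shifts of the space-time dimension. We have not derived a bound for momentum-space identities at fixed dimension.

The completeness proved here concerns IBP relations at generic $\rho$. Symmetries, and relations that hold only at $\rho=0$ or only for a particular region, may lower the number of master integrals further. The bound is also a worst-case one. For four particles and five propagators, eq.~(\ref{eq:Size}) already gives of the order of $10^8$ unknowns. We have not implemented the method, and we do not claim that it is faster than existing programs when their seedings succeed. In practice one can start from fewer seeds and enlarge the system, with eq.~(\ref{eq:Size}) as the point beyond which no new relation among the targets can appear.

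\end{document}
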